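\documentclass[cleveref,a4paper,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb}
\def\ca#1{{\mathcal#1}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Short Proof that Sparse Graphs of Twin-width 2 Have Bounded Tree-width}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Sparse Graphs of Twin-width 2}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Graph theory}
\keywords{twin-width, tree-width, sparsity, edge cuts}
\hideLIPIcs
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
Twin-width measures how well a graph can be built up by splitting vertex sets, if each set may be joined irregularly to only a few others.
Bergougnoux, Gajarsk\'y, Gu\'spiel, Hlin\v{e}n\'y, Pokr\'yvka and Soko{\l}owski [ISAAC 2023] showed that graphs of twin-width at most~$2$ without a $K_{t,t}$ subgraph have tree-width $\ca O(t^{20})$, and the bound has since been improved to $\ca O(t)$.
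We give a short proof of the bound $56(t-1)$ directly from the definitions.
It rests on one lemma: once $3(t-1)$ suitable vertices are deleted, the edges between any two parts of a width-$2$ sequence form an edge cut of the whole graph.
\end{abstract}

\section{Introduction}

Twin-width, defined by Bonnet, Kim, Thomass\'e and Watrigant~\cite{BKTW}, can be described through a process which splits the vertex set of a graph, one part at a time, down to singletons.
Two parts are joined by a \emph{red edge} if the graph has both an edge and a non-edge between them, and the aim is to keep all red degrees small.
Bounded twin-width is far less restrictive than bounded tree-width even for sparse graphs, as all planar grids have twin-width at most~$4$.
Twin-width~$2$ behaves differently.

\begin{theorem}[Bergougnoux et al.~\cite{BGGHPS}]\label{thm:old}
Graphs of twin-width at most~$2$ with no $K_{t,t}$ subgraph have tree-width $\ca O(t^{20})$.
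\end{theorem}

We know of three proofs that the tree-width of these graphs is bounded.
The original one~\cite{BGGHPS} uses the polynomial excluded-grid theorem to find a red path on four parts which is crossed by many disjoint paths of the graph.
A case analysis then shows that an invariant of this configuration survives all later splits, which is impossible.

Heinrich, Lichter, Pakhomenko and Ra{\ss}mann~\cite{HLPR} obtained the asymptotically optimal bound $\ca O(t)$, along with a bound on the rank-width of stable graphs of twin-width~$2$.
They start from a well-linked set instead of a grid, and they analyse red paths with the help of a classification of the bipartite graphs of twin-width~$1$.

Most recently, Bonnet and Chang~\cite{BC} proved that all graphs of twin-width at most~$2$ have mim-width at most~$8$, from which bounded tree-width in the sparse case follows.
They attach vertex sets called \emph{fringes} to the inner edges of red paths and to the edges of long red cycles, and move the fringes between parts to get auxiliary partitions.
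They then show that fringes are disjoint, that the resulting cuts are covered by few chain graphs, and that the auxiliary partitions refine one another.

\paragraph*{Our contribution}

We give a short, self-contained proof of the following explicit strengthening of \Cref{thm:old}.

\begin{theorem}\label{thm:main}
For every integer $t\geq1$, a graph of twin-width at most~$2$ with no $K_{t,t}$ subgraph has tree-width at most $56(t-1)$.
\end{theorem}

The linear order of the bound is due to~\cite{HLPR}; our contribution is the proof.
Its new ingredient is \Cref{lem:cut}, which expresses the edges between \emph{any two} parts as an edge cut, up to deleting few vertices.
Since the lemma assumes nothing about the surrounding red graph, it serves as its own induction hypothesis, and no red path has to be maintained.
Since edge cuts are closed under symmetric difference, two applications of it combine without any check that they are compatible.
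As a result, we need no grids, well-linked sets, disjoint paths or chain graphs, and we never distinguish red paths from red cycles.

Several of the underlying ideas are not ours.
Following red edges through the splits, and charging what is split off to common neighbourhoods, comes from~\cite{BGGHPS}.
So does stopping the sequence when a marked set of vertices gets spread out, and then looking at five parts around a heavy one; we do this in a form close to that of~\cite{HLPR}.
The set $D$ in \Cref{lem:cut} plays the role of a fringe of~\cite{BC}: it is a part which is moved across a cut because all its red neighbours are on the other side.
Finally, we build the tree-decomposition by the standard recursion of Robertson and Seymour~\cite{RS13} (see also~\cite{Reed}), which we write out in full.

\section{Definitions and Tools}

Graphs are finite and simple. We first recall the two width parameters.

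\begin{definition}[Tree-width~\cite{RS2}]
A \emph{tree-decomposition} of a graph $G$ is a tree whose nodes carry subsets of $V(G)$, called \emph{bags}, such that every edge has both ends in some bag, and the nodes whose bags contain any given vertex form a nonempty subtree.
The \emph{tree-width} of $G$ is the least $w$ for which $G$ has a tree-decomposition with all bags of size at most~$w+1$.
\end{definition}

As in~\cite{BGGHPS}, we read the contraction sequences of~\cite{BKTW} backwards.

\begin{definition}[Uncontraction sequence and twin-width~\cite{BKTW}]
An \emph{uncontraction sequence} of an $n$-vertex graph $G$ consists of partitions $\ca P^1,\ldots,\ca P^n$ of $V(G)$, where $\ca P^1=\{V(G)\}$ and $\ca P^{i+1}$ arises from $\ca P^i$ by splitting one part into two nonempty parts.
Thus $\ca P^n$ consists of singletons.
Distinct parts $X,Y\in\ca P^i$ form a \emph{red edge}, and are \emph{red neighbours}, if some but not all pairs in $X\times Y$ are edges of~$G$.
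The \emph{width} of the sequence is the largest number of red neighbours of a part in any~$\ca P^i$.
The \emph{twin-width} of $G$ is the least width of such a sequence.
\end{definition}

Passing to an induced subgraph does not increase twin-width: restrict all the partitions, and omit empty parts and repeated partitions.
Two restricted parts form a red edge only if the original parts do.

For $S\subseteq V(G)$ and disjoint $A,B\subseteq V(G)$, let $E_S(A,B)$ be the set of edges of $G-S$ with one end in $A$ and the other in~$B$.
The \emph{cut} of a set $D\subseteq V(G)$ in $G-S$ is $\delta_S(D):=E_S(D,V(G)\setminus D)$.
The sets $A$, $B$ and $D$ are allowed to intersect~$S$.
An edge of $G-S$ lies in $\delta_S(D)$ exactly when it has an odd number of ends in~$D$.
Writing $\sd$ for the symmetric difference, we therefore have:

\begin{observation}\label{obs:sum}
$\delta_S(D\sd D')=\delta_S(D)\sd\delta_S(D')$ for all $S,D,D'\subseteq V(G)$.
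\end{observation}

\section{Proof of Theorem~\ref{thm:main}}

For $t=1$ the graph has no edges and the theorem is trivial, so let $t\geq2$.
Throughout this section, $G$ is a graph with no $K_{t,t}$ subgraph, and $\ca P^1,\ldots,\ca P^n$ is an uncontraction sequence of $G$ of width at most~$2$.
There are two steps.
\begin{itemize}
\item \textbf{Step I:} After deleting few vertices, the edges between two parts $A$ and $B$ are exactly the cut of a subset of $A\cup B$.
\item \textbf{Step II:} At most two red edges leave the set formed by a part $X$ and its red neighbours. Cancelling them with the cuts from Step~I separates $X$ from all but four other parts.
\end{itemize}
The tree-decomposition is then assembled from these separations.

\subsection{Proving Step I}

Call a set $X\subseteq V(G)$ \emph{small} if $|X|<t$, and \emph{big} otherwise. Define
\[
\sigma(X):=\begin{cases}
X&\text{if $X$ is small,}\\
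\{v\in V(G): v\text{ is adjacent to all vertices of }X\}&\text{if $X$ is big.}
\end{cases}
\]
Since $G$ has no $K_{t,t}$ subgraph, $|\sigma(X)|\leq t-1$ in both cases.
If a set $Y$ is completely joined to $X$, then $\sigma(X)$ contains $X$ or~$Y$. This gives the following.

\begin{observation}\label{obs:nonred}
If distinct parts $X,Y\in\ca P^i$ are not red neighbours, then every edge of $G$ between $X$ and $Y$ has an end in $\sigma(X)$.
\end{observation}

The next lemma takes care of the red edges.

\begin{lemma}\label{lem:cut}
For every $i$ and all distinct $A,B\in\ca P^i$, there are vertex sets $D\subseteq A\cup B$ and $S\supseteq\sigma(A)\cup\sigma(B)$ such that $|S|\leq3(t-1)$ and
\[ E_S(A,B)=\delta_S(D). \]
\end{lemma}

\begin{proof}
We use induction on $|A|+|B|$. Let $S_0:=\sigma(A)\cup\sigma(B)$.
If $A$ or $B$ is small, then it is contained in $S_0$, and we take $S=S_0$ and $D=\emptyset$.
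Otherwise both parts are eventually split.
By symmetry, assume that $A$ is split first, into $A'$ and $A''$, and consider the partition right after this split.
It has $A'$, $A''$ and $B$ among its parts.

Suppose that both $A'$ and $A''$ are red neighbours of~$B$.
Then $B$ has no other red neighbour.
By \Cref{obs:nonred}, every edge of $G-S_0$ which leaves $B$ goes to $A$, so we take $S=S_0$ and $D=B$.

Suppose now that one of them, say $A''$, is not a red neighbour of~$B$.
By \Cref{obs:nonred}, we have $E_S(A,B)=E_S(A',B)$ whenever $S\supseteq\sigma(B)$.
If $A'$ is small, we take $S=S_0\cup A'$ and $D=\emptyset$.
If $A'$ is big, then $\sigma(A)\subseteq\sigma(A')$, and we take the sets $S$ and $D$ given by the induction hypothesis for $A'$ and~$B$.
\end{proof}

The equality in \Cref{lem:cut} remains true when $S$ is enlarged, because both sides lose the same edges.

\subsection{Proving Step II}

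From now on, let $k:=7(t-1)$.

\begin{lemma}\label{lem:sep}
For every $i$ and every $X\in\ca P^i$, there are vertex sets $U\supseteq X$ and $S$ such that $|S|\leq k$, $\delta_S(U)=\emptyset$, and $U$ intersects at most four parts of $\ca P^i$ other than~$X$.
\end{lemma}

\begin{proof}
Let $U_0$ be the union of $X$ and its at most two red neighbours.
List the red edges leaving $U_0$ as $A_1B_1,\ldots,A_qB_q$, where $A_j\subseteq U_0$ and $B_j\cap U_0=\emptyset$.
None of them is incident with $X$, and each red neighbour of $X$ is incident with at most one of them. In particular, $q\leq2$.

Let $S_j$ and $D_j$ be given by \Cref{lem:cut} for $A_j$ and~$B_j$.
Let $S$ be the union of all the $S_j$ and of the sets $\sigma(A)$ over all parts $A\in\ca P^i$ contained in~$U_0$.
The part $X$ contributes $\sigma(X)$ to $S$, and each red neighbour $A$ of $X$ contributes either $\sigma(A)$ or a single set $S_j\supseteq\sigma(A)$.
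Hence $|S|\leq(t-1)+2\cdot3(t-1)=k$.

By \Cref{obs:nonred}, the cut $\delta_S(U_0)$ is the disjoint union of the sets $E_S(A_j,B_j)=\delta_S(D_j)$.
So \Cref{obs:sum} gives $\delta_S(U)=\emptyset$ for
\[ U:=U_0\sd D_1\sd\cdots\sd D_q. \]
Each $D_j$ is a subset of $A_j\cup B_j$, and hence disjoint from~$X$.
Therefore $X\subseteq U\subseteq U_0\cup B_1\cup\dots\cup B_q$, and the last set consists of $X$ and at most four other parts.
\end{proof}

\subsection{Concluding the Proof}

\begin{proof}[Proof of \Cref{thm:main}]
We prove the following by induction on $|V(G)|$: \emph{for every $W\subseteq V(G)$ with $|W|\leq7k+1$, there is a tree-decomposition of $G$ with all bags of size at most $8k+1$ in which some bag contains~$W$.}
This bounds the tree-width by $8k=56(t-1)$.

If $|V(G)|\leq8k+1$, one bag suffices.
Otherwise, enlarge $W$ so that $|W|=7k+1$.
Let $i$ be the last index for which some part $X\in\ca P^i$ contains more than $k$ vertices of~$W$.
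Then $i<n$, and every part of $\ca P^{i+1}$ contains at most $k$ vertices of~$W$.
So $X$ is the part being split, it contains at most $2k$ vertices of $W$, and every other part of $\ca P^i$ contains at most~$k$.
The sets $U$ and $S$ given by \Cref{lem:sep} for $X$ thus satisfy $k+1\leq|W\cap U|\leq2k+4k$.
With $U_1:=U$ and $U_2:=V(G)\setminus U$, we get
\[ k+1\leq|W\cap U_j|\leq6k\qquad\text{for }j=1,2. \]

Let $G_j:=G[U_j\cup S]$ and $W_j:=(W\cap U_j)\cup S$.
Then $|W_j|\leq7k$, and $G_j$ is a proper induced subgraph of $G$ because $|U_{3-j}|>k\geq|S|$.
By induction, $G_j$ has a tree-decomposition with bags of size at most $8k+1$, one of which contains~$W_j$.
Join these two bags to a new node with the bag $W\cup S$, which has size at most $8k+1$.

As $\delta_S(U)=\emptyset$, we have $G=G_1\cup G_2$.
The common vertices of $G_1$ and $G_2$ are those of $S$, and the new bag intersects $V(G_j)$ exactly in $W_j\supseteq S$.
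Hence the result is a tree-decomposition of $G$, and its new bag contains~$W$.
\end{proof}

\section{Conclusions}

We have derived a linear bound on the tree-width of sparse graphs of twin-width~$2$ from one statement about pairs of parts.
The value~$2$ is essential at a single point, in \Cref{lem:cut}: a part which is a red neighbour of both halves of a split part has no further red neighbour.
Elsewhere, a larger width would only change the constants.
This step cannot be repaired for width~$3$, since there are graphs of twin-width~$3$ with no $K_{2,2}$ subgraph and arbitrarily large tree-width~\cite{BGGHPS}.

We have not tried to optimise the factor~$56$.
The complete graph $K_{2t-1}$ has twin-width~$0$, no $K_{t,t}$ subgraph and tree-width $2(t-1)$, so the best factor in \Cref{thm:main} is at least~$2$.
It would be interesting to determine it.

\end{document}
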